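\documentclass{article}
\usepackage{amsmath, amssymb, latexsym}
\title{Counterexamples to the Erd\H{o}s--S\'{o}s Conjecture on Bipartite Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{problem}[theorem]{Problem}

\def\proof{\smallskip\noindent {\it Proof: \ }}
\def\endproof{\hfill\ensuremath{\square}\medskip}

\begin{document}

\maketitle

\begin{abstract}
Erd\H{o}s and S\'{o}s conjectured that a 3-uniform hypergraph in which every vertex has a bipartite link has edge density at most ${1 \over 4} + o(1)$.  The conjecture is disproved by an explicit construction of density greater than $0.250175$.
\end{abstract}

\section{Introduction}

In 1984, Frankl and F\"{u}redi \cite{ff} recorded a question of Erd\H{o}s and S\'{o}s about 3-uniform hypergraphs.  We state it for simplicial complexes of dimension at most two, whose triangles play the part of the edges of the hypergraph.  The \textit{link} of a vertex $v$ is the graph whose edges are the pairs $xy$ for which $vxy$ is a triangle.  If a complex has $n$ vertices and all of its links are bipartite, how many triangles can it have?

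Call the answer $f(n)$.  Deleting a vertex keeps the remaining links bipartite.  In a complex on $n+1$ vertices, each triangle survives $n-2$ of the $n+1$ possible deletions, so $(n-2)f(n+1) \leq (n+1)f(n)$.  For $n \geq 3$, this says that
\begin{equation} \label{monotone}
{f(n+1) \over {n+1 \choose 3}} \leq {f(n) \over {n \choose 3}}.
\end{equation}
The limit in the following problem therefore exists.

\begin{problem} \label{genproblem}
Determine
$$\beta = \lim_{n \to \infty} {f(n) \over {n \choose 3}}.$$
\end{problem}

Erd\H{o}s and S\'{o}s proposed an answer; see \cite{ff} and \cite[Section 3.2]{frv}.

\begin{conjecture} \label{esconj}
A complex on $n$ vertices in which every link is bipartite has at most $\big({1 \over 4} + o(1)\big){n \choose 3}$ triangles.  That is, $\beta = {1 \over 4}$.
\end{conjecture}

Many constructions attain the bound of Conjecture~\ref{esconj}.  One can divide the vertices into three equal parts, take all triples that meet every part, and repeat this inside each part.  One can space an odd number of points evenly around a circle and take the triangles that contain the center, as in \cite{ff}.  More generally, one can take the cyclic triples of any regular tournament, of which there are $(n^3-n)/24$.  Falgas-Ravry and Vaughan \cite{frv} discuss these examples.

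The value ${1 \over 4}$ is correct for some nearby problems.  If all links are bipartite, then no four vertices span three triangles.  Under this weaker hypothesis, Glebov, Kr\'{a}l', and Volec \cite{gkv}, and Reiher, R\"{o}dl, and Schacht \cite{rrs}, showed that ${1 \over 4}$ is the largest possible density when the triangles must be uniformly dense on large sets of vertices.  Falgas-Ravry, Pikhurko, Vaughan, and Volec \cite{fpvv} obtained the same value when density is measured by the least number of triangles on a pair of vertices.  We show that Conjecture~\ref{esconj} itself is false.

\begin{theorem} \label{mytheorem}
For every positive integer $m$, there is a complex on $n = 135m$ vertices that has all of its links bipartite and has at least
$${n^3 - 4n \over 24} + 72m^3$$
triangles.  Consequently, for every $n \geq 3$,
$${f(n) \over {n \choose 3}} \geq \beta \geq {1 \over 4} + {16 \over 91125} > 0.250175.$$
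\end{theorem}

We know of no earlier construction of density greater than ${1 \over 4}$, although we have not been able to check the most recent preprints on this problem.  In the other direction, Falgas-Ravry and Vaughan \cite{frv} used flag algebras to bound $\beta$ above by $0.258295$.

The construction resembles one in Frohmader's work \cite{frohmader} on Tur\'{a}n's (3, 4)-conjecture, which extends that of Brown \cite{brown} and Kostochka \cite{kostochka}.  Frohmader places the vertices in three cyclically ordered columns, cuts the columns into rows, and colors each vertex red or blue, with the two colors facing in opposite directions.  The count of triangles then reduces to a sum of squares, which identifies the best arrangements.  In his setting, these tie with Tur\'{a}n's construction.  Our construction has similar features but is built on a tournament, in which a blue vertex faces the opposite way only within its own column.  Here the blue vertices create more triangles than they destroy, and the rows can be sized so that the sum of squares does not use up the surplus.

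The paper is arranged as follows.  Section~2 gives a construction broad enough to include every complex with bipartite links, specializes it to Construction~\ref{subconst}, and counts the cyclic triples of the underlying tournament.  Section~3 compares the triangles of Construction~\ref{subconst} with these cyclic triples and proves Theorem~\ref{mytheorem}.  Section~4 discusses smaller examples and what remains open.

\section{The construction}

We begin with a construction in which the links are bipartite for a trivial reason, but the number of triangles is not under control.  It takes as input a tournament and some reversals.  We then choose the tournament in Construction~\ref{tourconst} and the reversals in Construction~\ref{subconst}.

\begin{definition}
\textup{A \textit{tournament} specifies, for each pair of distinct vertices, which one \textit{beats} the other.  The \textit{score} $s(v)$ of a vertex is the number of vertices it beats minus the number it loses to.  A tournament is \textit{balanced} if every score is $-1$, $0$, or $1$.  A set of three vertices is a \textit{cyclic triple} if each of them beats exactly one of the other two.}
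\end{definition}

Balanced tournaments exist on any number of vertices.  For $2k+1$ vertices, put them on a circle and let each beat the next $k$.  For $2k$ vertices, delete one vertex from this tournament.

The sum of squares that we need is a formula of Kendall and Babington Smith \cite{kbs}.  We include its short proof.

\begin{lemma} \label{squares}
A tournament on $n$ vertices has exactly
$${n^3 - n \over 24} - {1 \over 8} \sum_v s(v)^2$$
cyclic triples.
\end{lemma}

\proof  A triple that is not cyclic has exactly one vertex that beats both of the others.  A vertex $v$ beats $(n-1+s(v))/2$ vertices, and the scores add up to zero.  The number of triples that are not cyclic is therefore
$$\sum_v {(n-1+s(v))(n-3+s(v)) \over 8} = {n(n-1)(n-3) \over 8} + {1 \over 8}\sum_v s(v)^2.$$
Subtracting this from ${n \choose 3}$ gives the formula.  \endproof

\begin{construction} \label{mainconst}
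\textup{Start with a tournament.  For each vertex $v$, choose a set of other vertices, and say that $v$ \textit{reverses} them.  This relation need not be symmetric.  A vertex $x \neq v$ is \textit{in front of} $v$ if either}
\begin{enumerate}
\item \textup{$v$ beats $x$ and does not reverse $x$, or}\item \textup{$v$ loses to $x$ and reverses $x$.}
\end{enumerate}
\textup{Otherwise, $x$ is \textit{behind} $v$.  We say that $v$ \textit{separates} two other vertices if one of them is in front of $v$ and the other is behind it.}

\textup{The complex has the vertices of the tournament, all edges between them, and no faces on more than three vertices.  Three vertices form a triangle exactly when each of them separates the other two.}
\end{construction}

\begin{lemma} \label{bipartite}
Every link in a complex of Construction~\ref{mainconst} is bipartite.
\end{lemma}

\proof  Each edge of the link of $v$ joins a vertex in front of $v$ to a vertex behind $v$.  \endproof

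Conversely, by choosing what $v$ reverses, we can put any set of vertices in front of $v$.  Hence, every complex of dimension at most two with bipartite links is a subcomplex of one from Construction~\ref{mainconst}.  If nothing is reversed, the triangles are the cyclic triples.  The next lemma describes the effect of reversals.

\begin{lemma} \label{effect}
The following hold in Construction~\ref{mainconst}.
\begin{enumerate}
\item A cyclic triple is a triangle unless one of its vertices reverses exactly one of the other two.
\item Suppose that $x$ beats $y$ and $z$, and $y$ beats $z$.  If $x$ and $z$ each reverse exactly one of the other two vertices, and $y$ reverses neither, then $xyz$ is a triangle.
\end{enumerate}
\end{lemma}

\proof  Reversing exactly one of two vertices changes whether they are separated.  Reversing both or neither does not.  With no reversals, all three vertices of a cyclic triple separate the other two, while in the second part, $y$ does and $x$ and $z$ do not.  \endproof

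We now choose the tournament.

\begin{construction} \label{tourconst}
\textup{Fix positive integers $a, b, c, d, e$ with $e \leq d$.  Take three columns in cyclic order, so that each has one column on its right and the other on its left.  Cut each column into seven rows, numbered 1 to 7, whose sizes are}
$$a, \ b, \ c, \ c, \ b, \ a, \ d$$
\textup{in that order.  By a \textit{row} we always mean a row of a single column.  In row 7 of each column, \textit{mark} $e$ of the vertices.  There are $n = 3(2a+2b+2c+d)$ vertices in all.  Make them into a tournament by the following rules.}
\begin{enumerate}
\item \textup{The vertices of each row form a balanced tournament.}
\item \textup{Within a column, row $i$ beats row $j$ whenever $1 \leq i < j \leq 6$.}
\item \textup{Within a column, an unmarked vertex of row 7 beats rows 1, 2, and 3, and loses to rows 4, 5, and 6.  A marked vertex beats rows 1, 2, and 4, and loses to rows 3, 5, and 6.}
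\item \textup{Each column beats the column on its right, with one exception: row 5 of a column loses to row 2 of the column on its right.}
\end{enumerate}
\end{construction}

Here one set beats another if every vertex of the first beats every vertex of the second.  It remains to choose the reversals, and this is done by coloring.

\begin{construction} \label{subconst}
\textup{In the tournament of Construction~\ref{tourconst}, color rows 2, 5, and 7 red, and color rows 1, 3, 4, and 6 blue.  Apply Construction~\ref{mainconst} with the following reversals and no others.}
\begin{enumerate}
\item \textup{A vertex of row 1 or 3 reverses every other vertex of its own column, except for those in row 2.}
\item \textup{A vertex of row 4 or 6 reverses every other vertex of its own column, except for those in row 5.}
\end{enumerate}
\textup{In particular, a red vertex reverses nothing.}
\end{construction}

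The construction has a symmetry that cuts the checking in half.

\begin{definition}
\textup{To \textit{reflect} Construction~\ref{subconst}, exchange the winner and loser of every pair, exchange left and right, and renumber row $i$ as row $7-i$ for $1 \leq i \leq 6$.  The marks, colors, and reversals stay with their vertices.}
\end{definition}

\begin{lemma} \label{reflect}
Reflection gives another instance of Construction~\ref{subconst} with the same parameters.  It negates every score, and it changes neither the cyclic triples nor the triangles.
\end{lemma}

\proof  Rows $i$ and $7-i$ have the same size and color, and a balanced tournament stays balanced when all results are exchanged.  Rule 2 of Construction~\ref{tourconst} is preserved because the order of the first six rows is inverted.  Rule 3 is preserved because the renumbering exchanges $\{1, 2, 3\}$ with $\{4, 5, 6\}$ and $\{1, 2, 4\}$ with $\{3, 5, 6\}$.

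After the results are exchanged, each column beats the column on its left, except that row 2 loses to row 5 of the column on its left.  Exchanging left and right and renumbering turns this back into rule 4.  The renumbering also exchanges the two rules of Construction~\ref{subconst}.

Exchanging all results negates the scores and preserves the cyclic triples.  It exchanges ``in front of'' with ``behind'' at every vertex, so it preserves separation, and hence the triangles.  \endproof

We close the section by counting cyclic triples.  Put
\begin{equation} \label{sdef}
S = a(a+2b+2c-d)^2 + b(3b+2c-d)^2 + c(c+2e-d)^2.
\end{equation}

\begin{lemma} \label{cycliccount}
The tournament of Construction~\ref{tourconst} has at least
$${n^3 - 4n \over 24} - {3 \over 4}S$$
cyclic triples.
\end{lemma}

\proof  Let the \textit{outer score} of a vertex be the part of its score that comes from vertices outside its row.  The three columns have equal size.  By rule 4, the other two columns together contribute $2b$ to the score of a vertex in row 2, $-2b$ to that of a vertex in row 5, and zero to that of any other vertex.

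In the following table, the entries under ``wins'' and ``losses'' count results against the other rows of the same column.  The last line applies to both marked and unmarked vertices.
$$\begin{array}{ccccc}
\textup{row} & \textup{wins} & \textup{losses} & \textup{other columns} & \textup{outer score} \\
1 & a+2b+2c & d & 0 & a+2b+2c-d \\
2 & a+b+2c & a+d & 2b & 3b+2c-d \\
3 & a+b+c+e & a+b+d-e & 0 & c+2e-d \\
7 & a+b+c & a+b+c & 0 & 0
\end{array}$$
By reflection, the outer scores in rows 6, 5, and 4 are the negatives of those in rows 1, 2, and 3, respectively.  The squares of the outer scores thus add up to $2S$ in each column, and to $6S$ in all.

Consider a row with $r$ vertices and outer score $\sigma$.  Its vertices have scores $\sigma + \varepsilon_v$, where the numbers $\varepsilon_v$ lie in $\{-1, 0, 1\}$ and add up to zero.  The squares of these scores add up to
$$r\sigma^2 + \sum_v \varepsilon_v^2 \leq r\sigma^2 + r.$$
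Adding over all rows gives $\sum_v s(v)^2 \leq 6S + n$.  The result now follows from Lemma~\ref{squares}.  \endproof

\section{Checking the triangles}

The tournament of the previous section falls short of a regular one by roughly ${3 \over 4}S$ cyclic triples.  In this section, we show that the coloring can more than make up for this.  Throughout, all vertices, rows, and triangles are those of Construction~\ref{subconst}.

The main point is that very few cyclic triples are destroyed.  A blue vertex reverses almost all of its own column and nothing outside it, so a cyclic triple is in danger only if it has one vertex on each side of this divide.  We deal first with triples that leave the column, and then with those that do not.  After that, we exhibit the new triangles.

\begin{definition}
\textup{A \textit{lost triple} is a cyclic triple that is not a triangle.  A \textit{gained triple} is a triangle that is not a cyclic triple.}
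\end{definition}

\begin{lemma} \label{outside}
Let $vxy$ be a cyclic triple with $v$ in row 1 or 3.  If $v$ reverses $x$, then $y$ is in the same column as $v$.
\end{lemma}

\proof  Since $v$ reverses $x$, the vertex $x$ is in the column of $v$ and is not in row 2.  Suppose that $y$ is in a different column.  As the triple is cyclic, $y$ beats one of $v$ and $x$ and loses to the other.  Hence, one of the pairs $vy$ and $xy$ falls under the exception in rule 4 of Construction~\ref{tourconst}.

The vertex $v$ is in neither row 2 nor row 5, so the exceptional pair is $xy$.  As $x$ is not in row 2, it is in row 5, and $y$ is in row 2 of the column on its right.  But then $v$ beats $x$ by rule 2 and beats $y$ by rule 4.  This is impossible in a cyclic triple.  \endproof

\begin{lemma} \label{inside}
Let $vxy$ be a cyclic triple with $v$ in row 1 or 3.  If $v$ reverses $x$ but not $y$, then all three vertices are in one column, $v$ is in row 3, $y$ is in row 2, and $x$ is marked.
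\end{lemma}

\proof  By Lemma~\ref{outside}, the three vertices are in one column.  The reversal rule then shows that $y$ is in row 2 and $x$ is not.

Suppose that $v$ is in row 1.  Then $v$ beats $y$, so $y$ beats $x$ and $x$ beats $v$.  Outside row 2, the vertices of the column that lose to $y$ are those of rows 3 to 6.  All of these also lose to $v$, a contradiction.

Therefore, $v$ is in row 3.  Now $y$ beats $v$, so $v$ beats $x$ and $x$ beats $y$.  Outside row 2, the vertices of the column that beat $y$ are those of rows 1 and 7.  Among these, $v$ beats only the marked vertices.  \endproof

\begin{lemma} \label{lost}
There are at most $6bce$ lost triples.
\end{lemma}

\proof  By Lemma~\ref{effect}, a lost triple has a vertex that reverses exactly one of the other two.  This vertex must be blue.  If it is in row 1 or 3, then by Lemma~\ref{inside}, the triple consists of a vertex of row 2, a vertex of row 3, and a marked vertex, all in one column.  There are $3bce$ such triples.

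If the vertex is in row 4 or 6, apply the same argument to the reflected construction, using Lemma~\ref{reflect}.  The triple then consists of a vertex of row 5, a vertex of row 4, and a marked vertex, all in one column.  There are another $3bce$ of these.  \endproof

\begin{lemma} \label{gained}
There are at least $6abc$ gained triples.
\end{lemma}

\proof  Choose $x$, $y$, and $z$ from rows 1, 2, and 3 of one column, respectively.  Then $x$ beats $y$ and $z$, and $y$ beats $z$, so the triple is not cyclic.  The vertex $x$ reverses $z$ but not $y$, the vertex $z$ reverses $x$ but not $y$, and $y$ is red.  By Lemma~\ref{effect}, $xyz$ is a triangle.

This gives $3abc$ gained triples.  By Lemma~\ref{reflect}, rows 6, 5, and 4 give $3abc$ more.  \endproof

In effect, a pair of vertices from rows 2 and 3 gives up the $e$ marked vertices of its column and receives the $a$ vertices of row 1 in exchange.  Putting the counts together gives the following.

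\begin{theorem} \label{formula}
The complex of Construction~\ref{subconst} has all of its links bipartite and has at least
$${n^3 - 4n \over 24} + 6bc(a-e) - {3 \over 4}S$$
triangles, where $S$ is given by \textup{(\ref{sdef})}.
\end{theorem}

\proof  The links are bipartite by Lemma~\ref{bipartite}.  The number of triangles is the number of cyclic triples, minus the number of lost triples, plus the number of gained triples.  These are bounded by Lemmas~\ref{cycliccount}, \ref{lost}, and \ref{gained}.  \endproof

All that is left is to choose the sizes of the rows.

\smallskip\noindent {\it Proof of Theorem~\ref{mytheorem}: \ }  Use Construction~\ref{subconst} with
$$a = 8m, \quad b = c = 3m, \quad d = 17m, \quad e = 4m.$$
Each column has $45m$ vertices, so $n = 135m$.  The outer scores in rows 1, 2, and 3 are $3m$, $-2m$, and $-6m$, so
$$S = (8 \cdot 9 + 3 \cdot 4 + 3 \cdot 36)m^3 = 192m^3.$$
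We also have $6bc(a-e) = 216m^3$.  By Theorem~\ref{formula}, the complex has bipartite links and at least
$${n^3 - 4n \over 24} + 216m^3 - 144m^3 = {n^3 - 4n \over 24} + 72m^3$$
triangles.  Divide by ${n \choose 3}$ and let $m$ tend to infinity to get
$$\beta \geq {1 \over 4} + {6 \cdot 72 \over 135^3} = {1 \over 4} + {16 \over 91125}.$$
By (\ref{monotone}), $f(n)/{n \choose 3} \geq \beta$ for every $n \geq 3$.  \endproof

\section{Concluding remarks}

The bound $n^3/24$ fails already for moderate $n$.  Taking $m = 1$ in Theorem~\ref{mytheorem} gives a complex on 135 vertices with at least 102566 triangles, while a regular tournament gives 102510.  Taking $(a, b, c, d, e) = (5, 2, 2, 11, 3)$ in Theorem~\ref{formula} gives $n = 87$ and $S = 40$.  That complex has at least 27442 triangles, while a regular tournament gives 27434 and $n^3/24 < 27438$.  We do not know the smallest $n$ for which $f(n) > (n^3-n)/24$.

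The exception in rule 4 of Construction~\ref{tourconst} is what makes the count succeed.  Without it, the outer score of row 2 in the proof of Theorem~\ref{mytheorem} would be $-8m$ instead of $-2m$.  The sum of squares would then cost $279m^3$ triangles, which is more than the $216m^3$ supplied by the coloring.  The exception lets row 2 of one column and row 5 of another correct each other's scores, and Lemma~\ref{outside} shows that no cyclic triple is lost as a result.

Theorem~\ref{mytheorem} also gives a lower bound in many ordinary Tur\'{a}n problems.  A 3-uniform hypergraph that has a non-bipartite link cannot appear in any of our complexes, so its Tur\'{a}n density is greater than $0.250175$.  In particular, the Tur\'{a}n densities of the cones over odd cycles stay bounded away from ${1 \over 4}$ as the cycles get longer.

A more restrictive version of the conjecture is not affected.  Falgas-Ravry and Vaughan \cite{frv} also consider complexes with bipartite links in which the vertices forming a triangle with any given pair span no triangle themselves.  They bound the largest density of these between ${1 \over 4}$ and $0.255886$.  Our complexes do not have the extra property, since two vertices from row 7 of different columns form a triangle with every vertex of the third column.

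Finally, Problem~\ref{genproblem} remains open, and the constant in Theorem~\ref{mytheorem} is not the answer to it.  No vertex outside row 1 of a column separates two vertices of that row, so no triangle has exactly two vertices in it.  We may therefore replace the triangles inside the row by those of any complex with bipartite links, and all links remain bipartite.  The row originally has density ${1 \over 4} + o(1)$, so filling it with a smaller copy of our construction raises the overall density slightly.  This can be repeated indefinitely, which suggests that the extremal complexes may have a recursive structure.

\end{document}
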